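\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the Conlon--Fox--Sudakov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox, and Sudakov proved that a bipartite graph with a vertex complete
to the other part satisfies Sidorenko's inequality. Their main theorem, which
is more general, bounds the homomorphism density of such a graph from below in
terms of that of a complete bipartite graph. We show that this theorem follows,
at full strength, from a double count and one application of H\"older's
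inequality. The proof uses no entropy, logarithms, or tensor powers. It also
allows the minimum degree in the theorem to be replaced by the average degree,
which shortens the proof of their result on quasirandomness.
\end{abstract}

\section{Introduction}

A basic question in extremal graph theory asks how few copies of a fixed graph
$H$ there can be in a graph $G$ of given edge density. It is convenient to
measure this by the {\it homomorphism density} $t_H(G)$, the probability that a
uniformly random map from $V(H)$ to $V(G)$ sends every edge to an edge.
Sidorenko \cite{Si91,Si93} and, in a related form, Erd\H{o}s and Simonovits
\cite{Sim} conjectured that for bipartite $H$ one cannot do better than a
random graph. That is, if $H$ has $m$ edges, then every graph $G$ should satisfy
\begin{equation}\label{sid}
t_H(G) \geq t_{K_2}(G)^m.
\end{equation}
A recent preprint of OpenAI \cite{OAI} gives a counterexample with $35$
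vertices and $66$ edges. Nevertheless, (\ref{sid}) holds for many graphs,
including trees, even cycles, complete bipartite graphs \cite{Si93}, and cubes
\cite{Ha}. One of the best known positive results is the following theorem of
Conlon, Fox, and Sudakov \cite[Theorem 1.1]{CFS}, of which we give a new proof.

\begin{theorem}\label{main}
Let $r$ and $d$ be positive integers and let $H=(V_1,V_2,E)$ be a bipartite
graph with $m$ edges. Suppose that $r$ vertices of $V_1$ are adjacent to all of
$V_2$ and that every vertex of $V_1$ has degree at least $d$. Then, for every
graph $G$,
$$t_H(G) \geq t_{K_{r,d}}(G)^{\frac{m}{rd}}.$$
\end{theorem}

Since isolated vertices of $H$ do not affect $t_H(G)$, the case $r=d=1$ gives
(\ref{sid}) whenever $H$ has a vertex complete to the other part.

The proof in \cite{CFS} uses dependent random choice and a hypergraph embedding
lemma to obtain the inequality up to a constant factor, and then removes the
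constant by taking tensor powers. A streamlined account of the case $r=d=1$
appears in \cite{CFS2}. Li and Szegedy \cite{LS} found a much shorter proof of
that case. They pass to a degree-biased distribution on stars, take logarithms,
and estimate the resulting terms separately, using Jensen's inequality for both
$\ln z$ and $z\ln z$. Their method was extended in \cite{KLL} and recast in
terms of entropy in \cite{Sz,CKLL} (see \cite[Theorem 5.5.14]{Zh} for a
textbook treatment). It gives the simplest earlier proof that we know. Coregliano and
Razborov \cite{CR} took another route, through a reduction to biregular kernels
which again relies on tensor powers.

Our proof treats all $r$ and $d$ at once, and the only convexity it needs is a
single use of H\"older's inequality. It also gives slightly more. For a sequence
$S$ of vertices of $G$, repetitions allowed, let $N(S)$ be the set of common
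neighbors of its terms and let $\rho(S)=|N(S)|/|V(G)|$.

\begin{theorem}\label{average}
Let $H=(V_1,V_2,E)$ be a bipartite graph with $m$ edges in which $r \geq 1$
vertices of $V_1$ are adjacent to all of $V_2$. If $T$ is a uniformly random
sequence of $r$ vertices of a graph $G$ and $d$ is a real number with
$0<d \leq m/|V_1|$, then
$$t_H(G) \geq \left(\E\,\rho(T)^d\right)^{\frac{m}{rd}}.$$
\end{theorem}

For integer $d$, the expectation here is $t_{K_{r,d}}(G)$. Thus Theorem
\ref{main} remains true if only the average degree in $V_1$ is at least $d$.
For $r=1$, this kind of bound goes back to a stronger form of (\ref{sid})
studied by Sidorenko \cite{Si91} (see the introduction of \cite{CR}).

Non-integer values of $d$ are useful for quasirandomness. Let $0<p<1$ and
consider a sequence of graphs $G$ whose orders tend to infinity. It is {\it
quasirandom with density $p$} if $t_F(G) \to p^{|E(F)|}$ for every graph $F$. A
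graph $H$ is {\it forcing} if, for every such $p$, this follows from the two
cases $F=K_2$ and $F=H$. Chung, Graham, and Wilson \cite{CGW} proved that $C_4$
is forcing. From their result and Theorem \ref{average}, we recover
\cite[Theorem 1.3]{CFS} without the separate treatment of vertices of degree
one given there.

\begin{corollary}\label{forcing}
If $H=(V_1,V_2,E)$ is bipartite, $|V_2| \geq 2$, and two vertices of $V_1$ are
adjacent to all of $V_2$, then $H$ is forcing.
\end{corollary}

Li and Szegedy \cite{LS} showed more, namely, that one complete vertex suffices
as long as $H$ has a cycle.

Several ingredients of our argument come from earlier work. The random
experiment is the usual one in dependent random choice (see \cite{FS}). The
double count in Lemma \ref{count} is the one behind \cite[Lemma 2.1]{CFS}, and
for $r=1$ the weights $Z_w$ below are, in different notation, the functions
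$f_t$ of Li and Szegedy. Cancelling degrees against their reciprocals with
H\"older's inequality is also a known way to handle the path with three edges
(see \cite[Chapter 5]{Zh}). What we add is the observation that these weights
satisfy the pointwise identity (\ref{identity}), after which the separate
estimates in the earlier proofs are no longer needed. The proofs are in the
next section, and we end with two remarks.

\section{Proof of Theorem \ref{main}}

We use H\"older's inequality in the following form. If $A_1,\ldots,A_a$ are
non-negative random variables with finite means and $0<\theta \leq 1/a$, then
\begin{equation}\label{holder}
\E\left[(A_1 \cdots A_a)^{\theta}\right] \leq
\left(\E A_1 \cdots \E A_a\right)^{\theta}.
\end{equation}
Indeed, this is trivial if some mean is zero. Otherwise, scale each mean to $1$
and take expectations in the weighted AM--GM inequality
$(A_1\cdots A_a)^{\theta} \leq \theta A_1+\cdots+\theta A_a+(1-a\theta)$.

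The idea of the proof is to write $t_H(G)$ as the mean of a product in which
the troublesome factors are sizes of common neighborhoods. The reciprocal of
each such factor, suitably weighted, has mean at most $1$, so (\ref{holder})
lets us cancel it at no cost.

Let $n=|V(G)|$. Let $u_1,\ldots,u_r \in V_1$ be adjacent to all of $V_2$, let
$W$ consist of the other vertices of $V_1$, and write $d_w$ for the degree of
$w \in W$. Choose a sequence $T$ of $r$ vertices of $G$ uniformly at random and
then, if $N(T)$ is non-empty, a map $f:V_2 \to N(T)$ uniformly at random. For
$w \in W$, let $S_w$ be the sequence of images under $f$ of the $d_w$ neighbors
of $w$, in some fixed order. Note that $\rho(S_w)>0$, as the terms of $T$ lie
in $N(S_w)$. Define
$$Y=\rho(T)^{|V_2|}\prod_{w \in W}\rho(S_w)
\qquad \textrm{and} \qquad
Z_w=\frac{\rho(T)^{d_w}}{\rho(S_w)^r},$$
with $Y=Z_w=0$ if $N(T)$ is empty. Since $m=r|V_2|+\sum_{w \in W} d_w$, we
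always have
\begin{equation}\label{identity}
\rho(T)^m=Y^r\prod_{w \in W}Z_w.
\end{equation}

\begin{lemma}\label{count}
$\E Y=t_H(G)$, and $\E Z_w \leq 1$ for every $w \in W$.
\end{lemma}

\begin{proof}
Consider a uniformly random map from $V(H)$ to $V(G)$. Given that it sends
$(u_1,\ldots,u_r)$ to $T$, it sends $V_2$ into $N(T)$ with probability
$\rho(T)^{|V_2|}$. Given this as well, its restriction to $V_2$ is distributed
as $f$, and the vertices $w \in W$ land in their sets $N(S_w)$ independently
with probabilities $\rho(S_w)$. Hence $t_H(G)=\E Y$.

Now let $k=d_w$. A pair $(T,S)$, where $S$ is a sequence of $k$ vertices in
$N(T)$, occurs as $(T,S_w)$ with probability $n^{-r}|N(T)|^{-k}$. It therefore
contributes $n^{-k}|N(S)|^{-r}$ to $\E Z_w$. Each of the $n^k$ sequences $S$
lies in exactly $|N(S)|^r$ such pairs, so $\E Z_w \leq 1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
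Mapping the part of size $r$ first shows that $t_{K_{r,d}}(G)=\E\,\rho(T)^d$.
The right side of (\ref{identity}) is a product of $r+|W|=|V_1|$ factors, and
$d/m \leq 1/|V_1|$ by the degree condition. So (\ref{holder}) applies with
$\theta=d/m$ and, together with Lemma \ref{count}, gives
\begin{equation}\label{final}
\E\,\rho(T)^d
=\E\Big[\Big(Y^r\prod_{w \in W}Z_w\Big)^{d/m}\Big]
\leq \Big((\E Y)^r\prod_{w \in W}\E Z_w\Big)^{d/m}
\leq t_H(G)^{rd/m},
\end{equation}
as required.
{\hfill$\Box$\medskip}

\noindent{\bf Proof of Theorem \ref{average}:}
The derivation of (\ref{final}) used only that $0<d \leq m/|V_1|$. (If $d_w=0$,
then $S_w$ is the empty sequence and $N(S_w)=V(G)$.)
{\hfill$\Box$\medskip}

\noindent{\bf Proof of Corollary \ref{forcing}:}
After deleting isolated vertices, the average degree $d=m/|V_1|$ is greater
than $1$. Suppose that $t_{K_2}(G) \to p$ and $t_H(G) \to p^m$, and let
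$X=\rho(T)$ for a uniformly random sequence $T$ of two vertices of $G$. By the
Cauchy--Schwarz inequality and Theorem \ref{average} with $r=2$, respectively,
$$\E X=t_{K_{2,1}}(G) \geq p^2-o(1) \qquad \textrm{and} \qquad
\E X^d \leq p^{2d}+o(1).$$
Hence $\E\,\phi(X) \leq o(1)$, where $\phi(x)=x^d-p^{2d}-dp^{2d-2}(x-p^2)$. As
$d>1$, the continuous function $\phi$ vanishes at $p^2$ and is positive
elsewhere on $[0,1]$. It follows that $X \to p^2$ in probability and so, since
$0 \leq X \leq 1$, that $t_{C_4}(G)=\E X^2 \to p^4$. Because $C_4$ is forcing,
the sequence is quasirandom with density $p$.
{\hfill$\Box$\medskip}

\section{Concluding Remarks}

$\bullet$ The same proof gives the analytic form of Theorems \ref{main} and
\ref{average}, with no symmetry assumption. Let $h$ be a bounded non-negative
measurable function on $[0,1]^2$, and let $t_H(h)$ be the integral of
$\prod_{(u,v) \in E}h(x_u,y_v)$ over all variables. Choose $T=(x_1,\ldots,x_r)$
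uniformly from $[0,1]^r$, and set $g_T(y)=\prod_i h(x_i,y)$ and
$\rho(T)=\int g_T$. If $\rho(T)>0$, choose the values of $f$ independently with
density $g_T/\rho(T)$. For $S=(y_1,\ldots,y_k)$, put
$\rho(S)=\int\prod_j h(x,y_j)\,dx$, and define $Y$ and $Z_w$ as before. Then
$\E Y=t_H(h)$ by Fubini's theorem, and the double count becomes the identity
$$\int \prod_{j=1}^k g_T(y_j)\,dT=\rho(S)^r.$$
This shows that $\rho(S_w)>0$ almost surely when $\rho(T)>0$, and that
$\E Z_w \leq 1$. Therefore (\ref{final}) holds with $h$ in place of $G$.

\medskip

\noindent $\bullet$ In this asymmetric setting, the range of $d$ in Theorem
\ref{average} cannot be extended. Suppose that $H$ has no isolated vertices and
let $h$ be the indicator function of $[0,\alpha]\times[0,1]$, where
$0<\alpha<1$. Then $t_H(h)=\alpha^{|V_1|}$ and $\E\,\rho(T)^d=\alpha^r$, so the
inequality reads $\alpha^{|V_1|} \geq \alpha^{m/d}$. This holds precisely when
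$d \leq m/|V_1|$, which is the condition on the exponent in (\ref{holder}).

\end{document}
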